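\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fU}{\mathfrak U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\Uq}{U_q(\widehat{\mathfrak g})}
\newcommand{\repf}{\mathbf{Rep}_{\mathrm f}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\obs}{\medskip\noindent{\bf Remark: }}

\begin{document}

\title{The quantum Kazhdan-Lusztig functor\\ and Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The Kazhdan-Lusztig functor \cite{KL} relates affine Lie algebras to quantum groups through the monodromy of the Knizhnik-Zamolodchikov equations. Frenkel and Reshetikhin \cite{FR} found a difference version of these equations, the qKZ equations, whose connection matrices are elliptic. Felder \cite{Fe} then introduced elliptic quantum groups, and it was understood in \cite{JKOS,ABRR,ES1,EV} that they arise from quantum affine algebras by a dynamical twist. Etingof and Moura \cite{EM} studied the functor defined by this twist and obtained the following result.

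\medskip
\noindent{\bf Theorem.} Let $q=e^{\pi i\gamma}$, $|q|\ne1$. After extension of scalars, the category of finite dimensional $U_q(\widehat{\mathfrak{sl}}_n)$-modules admits an exact, fully faithful tensor functor into the category of finite dimensional representations of the elliptic quantum group $E_{\tau,\gamma/2}(\mathfrak{gl}_n)$.

\medskip
As in \cite{EM}, the new scalars are the meromorphic functions of the dynamical parameter and of $\tau$ which are periodic in the former. The precise statement is Theorem \ref{elliptic}. The version for an arbitrary simple Lie algebra and an arbitrary nontrivial auxiliary module, also due to \cite{EM}, is Theorem \ref{main}. Our purpose is to give a simpler proof of both.

The hard point is fullness, and the only earlier proof we know is that of \cite{EM}, which counts dimensions. It describes intertwiners by a linear system, using the theorem of Kazhdan and Soibelman that the Borel subalgebra and the whole algebra have the same image in every finite dimensional module. It then compares linear independence over two function fields, and degenerates the elliptic system to the trigonometric one by two successive limits.

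We replace all these steps by one application of Liouville's theorem (Lemma \ref{key}). The elliptic L-operator is by definition a product $L^+(z)L^-(z)$. When the elliptic nome is small, the two factors are holomorphic and invertible on two discs which cover the Riemann sphere. A morphism is therefore forced to be periodic and to intertwine each factor separately. The factor $L^+$ determines the generators $e_i$, and $L^-$ determines the $f_i$.

This use of Liouville's theorem goes back to Birkhoff's proof that a $q$-difference system is determined by its connection data \cite{Bi}; see \cite{Sa} for the categorical form, and \cite{FR,Ko} for dynamical R-matrices as connection matrices. Gautam and Toledano Laredo \cite{GTL} use a factorization problem for commuting currents to invert a different functor to elliptic representations. Our treatment of the tensor structure and of the gauge transformation is the usual one \cite{EV,EM}.

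Besides standard facts about the universal R-matrix, we quote two theorems which precede \cite{EM} and are also used there: the meromorphicity of the R-matrix and the twist equation. The comparison with Felder's R-matrix, which \cite{EM} takes from the $q$-hypergeometric computation in \cite{Mo}, is proved in the appendix, again by Liouville's theorem.

\section{Dynamical R-Matrices and Their Representations}

We recall the definitions of \cite{Fe}. Fix a step $\gamma\in\C^*$, a finite dimensional abelian Lie algebra $\fa$ and an $\fa$-module $V$. All $\fa$-modules are finite dimensional and semisimple. All functions of $u\in\C$ and $\lambda\in\fa^*$ are meromorphic. They may also depend meromorphically on a parameter $k$ in a half-plane, which is never shifted and is usually omitted from the notation. The symbol $h^{(i)}$ stands for the weight of the $i$-th tensor factor.

Let $R(u,\lambda)\in\End_\fa(V\otimes V)$. A representation of $R$ is an $\fa$-module $W$ with a generically invertible function $L(u,\lambda)\in\End_\fa(V\otimes W)$ such that
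\begin{multline}\label{RLL}
R^{12}(u_1-u_2,\lambda-\gamma h^{(3)})\,L^{13}(u_1,\lambda)\,L^{23}(u_2,\lambda-\gamma h^{(1)})\\
=L^{23}(u_2,\lambda)\,L^{13}(u_1,\lambda-\gamma h^{(2)})\,R^{12}(u_1-u_2,\lambda).
\end{multline}
One calls $R$ a dynamical R-matrix when $(V,R)$ is a representation. The representations form a category $\repf(R)$, whose morphisms are the functions $f(\lambda)\in\Hom_\fa(W,U)$ with
\begin{equation}\label{mor}
(1\otimes f(\lambda))\,L_W(u,\lambda)=L_U(u,\lambda)\,(1\otimes f(\lambda-\gamma h^{(1)})).
\end{equation}
Its tensor product $\odot$ is the usual one on $\fa$-modules, with
\begin{equation}\label{odot}
L_{W\odot U}(u,\lambda)=L_W^{12}(u,\lambda-\gamma h^{(3)})L_U^{13}(u,\lambda),\quad
(f\odot g)(\lambda)=f(\lambda-\gamma h^{(2)})\otimes g(\lambda).
\end{equation}

The representations of $E_{\tau,\gamma/2}(\mathfrak{gl}_n)$ are by definition those of Felder's R-matrix. Here $V=\C^n$, the algebra $\fa$ consists of the diagonal matrices, and
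$$
R^{ell}_{\tau,\gamma}(u,\lambda)=\sum_aE_{aa}\otimes E_{aa}+\sum_{a\ne b}\big(\alpha(u,\lambda_a-\lambda_b)E_{aa}\otimes E_{bb}+\beta(u,\lambda_a-\lambda_b)E_{ba}\otimes E_{ab}\big),
$$
$$
\alpha(u,y)=\frac{\vartheta(y+\gamma)\,\vartheta(u)}{\vartheta(y)\,\vartheta(u-\gamma)},\qquad
\beta(u,y)=\frac{\vartheta(\gamma)\,\vartheta(u-y)}{\vartheta(y)\,\vartheta(u-\gamma)},
$$
where $\vartheta(u)=\vartheta_1(u;\tau)$ is the odd Jacobi theta function.

\section{The Exchange Functor}

Let $\fg$ be a simple Lie algebra with Cartan subalgebra $\fh$, half-sum of positive roots $\rho$ and dual Coxeter number $h^\vee$. Normalize the invariant form so that short roots have squared length $2$, and let $2\ell$ be the squared length of the long roots. We write $q^x=e^{\pi i\gamma x}$ and assume $|q|\neq1$. The algebra $\Uq$ has generators $e_i,f_i,K_i^{\pm1}$ $(i\ge0)$, with
$$
\Delta(e_i)=e_i\otimes K_i+1\otimes e_i,\qquad \Delta(f_i)=f_i\otimes1+K_i^{-1}\otimes f_i .
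$$
By a module we mean an object of the category $\repf(\Uq)$ of finite dimensional modules of type 1. The shift $X(z)$ of a module $X$ is obtained by multiplying $e_0$ by $z$ and $f_0$ by $z^{-1}$.

Let $\mathcal R$ be the universal R-matrix (see \cite{EFK}). The element $\mathcal R^{21}$ acts on $X\otimes Y(z)$, and on $X(z^{-1})\otimes Y$, by a power series
\begin{equation}\label{S}
S_{X,Y}(z)=q^\Omega\Big(1+\sum_{i\ge0}(q_i-q_i^{-1})\,z^{\delta_{i0}}f_i\otimes e_i+\cdots\Big).
\end{equation}
Here $q^\Omega$ multiplies a product of vectors of weights $\mu,\nu$ by $q^{(\mu,\nu)}$. The terms are indexed by $\eta=\sum n_i\alpha_i$, $n_i\ge0$, and the dots stand for those with $\sum n_i\ge2$. The term indexed by $\eta$ has degree $n_0$ in $z$, and changes the weights of $X$ and $Y$ by $-\eta|_\fh$ and $\eta|_\fh$. These data determine $\eta$.

\begin{thm}\label{KS}\cite{KS}
The series $S_{X,Y}(z)$ converges near $0$ and has a meromorphic continuation to $\C$.
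\end{thm}

Let $P$ be the flip. For generically shifted modules we thus have intertwiners $c_{Y,X}=S_{X,Y}(1)P:Y\otimes X\to X\otimes Y$, which satisfy the hexagon and braid relations.

Call a linear map $X\otimes Y\to X\otimes Y'$ {\em lowering} (resp.\ {\em raising}) if it is a sum of terms which strictly lower (resp.\ raise) the weight of $X$. Put $T_{X,Y}(z)=S_{X,Y}(z)q^{-\Omega}$. Then $T_{X,Y}(0)-1$ is lowering, so $T_{X,Y}(z)^{\pm1}$ are holomorphic near $0$. Set
$$
p=q^{-2\ell(k+h^\vee)},\qquad \fU=\{(\lambda,k)\in\fh^*\times\C:\ |p|<1\},\qquad d(\nu)=q^{(2\lambda+2\rho-\nu,\nu)},
$$
and let $D$ act on $X\otimes Y$ by $d(h^{(2)})$. We say that $(\lambda,k)\in\fU$ is {\em generic} if $p^md(\nu)\ne d(\nu')$ for all integers $m\ge0$ and integral weights $\nu,\nu'$ with $(m,\nu')\ne(0,\nu)$. This removes countably many hypersurfaces, so generic points are dense.

We define the fusion matrix by the qKZ (or ABRR) equation \cite{FR,ABRR,ES2}
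\begin{equation}\label{qKZ}
J(pz)\,D=T(pz)\,D\,J(z),\qquad T=T_{X,Y}.
\end{equation}

\begin{lem}\label{J}
For generic $(\lambda,k)$, equation \eqref{qKZ} has a unique solution $J(z)=J_{X,Y}(z,\lambda)$ in $\End_\fh(X\otimes Y)[[z]]$ such that $J(0)-1$ is lowering. It is natural in $X$ and $Y$. It extends to a meromorphic function on $\C\times\fU$, whose restriction to each $\{z\}\times\fU$ is defined and generically invertible. If $T(z)^{\pm1}$ are holomorphic for $|z|\le r$ and $(\lambda,k)$ is generic, then $J(z)^{\pm1}$ are holomorphic for $|z|<r/|p|$.
\end{lem}

\begin{proof}
The equation reads $J=\Phi J$, where $(\Phi J)(z)=D^{-1}T(pz)^{-1}J(pz)D$. Consider a term of degree $m$ in $z$ which moves the weight of $Y$ from $\nu$ to $\nu'$. The operator $\Phi$ multiplies it by $p^md(\nu)/d(\nu')$ and adds terms with larger $m$, or with the same $m$ and higher $\nu'$. So $J$ is determined from its leading term $1$ by a recursion with denominators $1-p^md(\nu)/d(\nu')$. The recursion is natural in $X$ and $Y$.

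Let $(\lambda,k)$ range over a relatively compact open subset of $\fU$. Consider bounded holomorphic functions on $|z|<r$ vanishing to order $N$ at $0$. By the Schwarz lemma, the norm of $\Phi$ on them is at most $C|p|^N$ with $C$ independent of $N$, hence at most $1/2$ for large $N$. If $J_N$ is the truncation of $J$ modulo $z^N$, it follows that
$$
J=J_N+\sum_{j\ge0}\Phi^j(\Phi J_N-J_N)
$$
converges uniformly once the finitely many denominators of $J_N$ are cleared. Thus $J$ is meromorphic for $|z|<r$, and holomorphic there when $(\lambda,k)$ is generic. The identity $J=\Phi J$ extends this to $|z|<r/|p|$. Its iterates give the continuation to all $z$, which restricts to $\{z\}\times\fU$ because each $T(p^jz)^{-1}$ does. The invertibility assertions follow from $\det J(z)=\prod_{j\ge1}\det T(p^jz)^{-1}$.
\end{proof}

Put $J_{X,Y}(\lambda)=J_{X,Y}(1,\lambda)$. By uniqueness, $J_{X,Y}(z,\lambda)=J_{X,Y(z)}(\lambda)=J_{X(z^{-1}),Y}(\lambda)$, and $J_{X,Y}=1$ if $X$ or $Y$ is trivial.

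\begin{thm}\label{twist}(\cite[Theorem 2.2]{JKOS}; see also \cite{ABRR,ES2})
For all modules $X,Y,Z$,
\begin{equation}\label{cocycle}
J_{X\otimes Y,Z}(\lambda)\,J^{12}_{X,Y}(\lambda-h^{(3)})=J_{X,Y\otimes Z}(\lambda)\,J^{23}_{Y,Z}(\lambda).
\end{equation}
\end{thm}

\obs The coproduct of \cite{JKOS} is opposite to ours. In terms of the twistor $F$ of that paper, $J_{X,Y}(\lambda)=F^{21}(-\hat\lambda)^{-1}$ with $\hat\lambda=(\lambda,k)$. Indeed, when all the $q^{-2(\hat\lambda,\alpha_i)}$ are small, both sides equal the convergent product $\prod_{j\ge1}D^{-j}T(p^j)^{-1}D^j$, ordered from left to right.

\medskip
With $z=e^{2\pi iu}$, the exchange matrix is
\begin{equation}\label{R}
R_{X,Y}(u,\lambda)=J_{X,Y}(z,\lambda)^{-1}\,S_{X,Y}(z)\,J^{21}_{Y,X}(z^{-1},\lambda).
\end{equation}
Fix a module $V$ and write $R_V=R_{V,V}$, $L_W=R_{V,W}$. We apply the definitions of Section 1 with step $1$ and $\fa=\fh$. For $\fg=\mathfrak{sl}_n$ and $V=\C^n$ we also allow $\fa$ to be the algebra of all diagonal matrices. In that case functions are pulled back along $\fa^*\to\fh^*$, and the identity matrix acts by $1$ on the auxiliary space $V$ and by $0$ on $W$. The proofs are the same for both choices.

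Suppose that $V$ is nontrivial, that is, not a sum of trivial modules. Then it has a nonzero weight, so by Weyl group symmetry its weights span $\fh^*$. Hence $[e_i,f_i]\ne0$ on $V$, and
\begin{equation}\label{nonzero}
e_i|_V\ne0,\qquad f_i|_V\ne0\qquad\text{for all } i\ge0.
\end{equation}
Let $M_V$ be the field of meromorphic functions of $(\lambda,k)$, $|p|<1$, which are invariant under translation of $\lambda$ by the weights of $V$. Let $\cC(V)$ be the category of modules with morphism spaces $\Hom_{\Uq}(W,U)\otimes M_V$. Its morphisms are functions of $\lambda$, and are tensored by the rule \eqref{odot}. (This is the ordinary tensor product if $V=\C^n$ and $\fa=\fh$.) The result is always an $M_V$-combination of tensor products of intertwiners. Indeed, the elements of $M_V$ are periodic under the root lattice by \eqref{nonzero}, and every module is a direct sum of submodules whose weights lie in a single coset of that lattice.

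\begin{thm}\label{main}
For every $V$, the rule $W\mapsto(W,L_W)$, identical on morphisms, is an exact tensor functor $\cF_V:\repf(\Uq)\to\repf(R_V)$. If $V$ is nontrivial, its $M_V$-linear extension $\cF_V:\cC(V)\to\repf(R_V)$ is an exact, fully faithful tensor functor.
\end{thm}

\begin{proof}
Let $J_{X,Y,Z}$ denote either side of \eqref{cocycle}, and put
$$
\check R_{Y,X}(\lambda)=J_{X,Y}(\lambda)^{-1}c_{Y,X}J_{Y,X}(\lambda)=R_{X,Y}(0,\lambda)P .
$$
Since $J$ is natural, the left and right sides of \eqref{cocycle} give respectively
$$
J_{Y,X,Z}^{-1}(c_{X,Y}\otimes1)J_{X,Y,Z}=\check R^{12}_{X,Y}(\lambda-h^{(3)}),\qquad
J_{X,Z,Y}^{-1}(1\otimes c_{Y,Z})J_{X,Y,Z}=\check R^{23}_{Y,Z}(\lambda).
$$
Apply these rules to the braid relation on $W\otimes V(e^{-2\pi iu_2})\otimes V(e^{-2\pi iu_1})$ and move the flips to the right. The result is \eqref{RLL} for $R_V$ and $L_W$. In the same way, the hexagon relation $c_{W\otimes U,X}=(c_{W,X}\otimes1)(1\otimes c_{U,X})$ for $X=V(e^{-2\pi iu})$ becomes
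$$
J^{23}_{W,U}(\lambda)^{-1}L_{W\otimes U}(u,\lambda)\,J^{23}_{W,U}(\lambda-h^{(1)})=L^{12}_W(u,\lambda-h^{(3)})\,L^{13}_U(u,\lambda).
$$
So $J_{W,U}(\lambda)$ is an isomorphism $\cF_V(W)\odot\cF_V(U)\to\cF_V(W\otimes U)$, and \eqref{cocycle} is the associativity axiom for these isomorphisms. As $S$ and $J$ are natural, $\cF_V$ is a tensor functor, and so is its extension to $\cC(V)$. Both are exact and faithful, because they do not change the underlying spaces and maps.

Now let $V$ be nontrivial. To prove fullness, fix $W$ and $U$. Choose $r>0$ so that $T(z)^{\pm1}$ are holomorphic for $|z|\le r$ for the four pairs $(V,W)$, $(V,U)$, $(W,V)$, $(U,V)$. Note that $r$ does not depend on $(\lambda,k)$.

\begin{lem}\label{key}
Fix a generic $(\lambda,k)$ with $|p|<r^2$. Let $A:W\to U$ and $B:V\otimes W\to V\otimes U$ be linear maps which preserve the weight of each tensor factor, and suppose that
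$$
(1\otimes A)\,L_W(u,\lambda)=L_U(u,\lambda)\,B\qquad\text{identically in }u.
$$
Then $B=1\otimes A$, and $A$ is a $\Uq$-intertwiner.
\end{lem}

\begin{proof}
For $Y=W,U$, equations \eqref{R} and \eqref{qKZ} give $L_Y=L^+_YL_Y^-$, where
\begin{equation}\label{factors}
L_Y^+(z)=J_{V,Y}(z)^{-1}S_{V,Y}(z)=D\,J_{V,Y}(z/p)^{-1}D^{-1}q^\Omega,\qquad
L_Y^-(z)=J^{21}_{Y,V}(z^{-1}).
\end{equation}
By Lemma \ref{J}, $L^+_Y$ is holomorphic and invertible for $|z|<r$, and $L_Y^-$ is so for $|p|/r<|z|\le\infty$. These two discs cover the sphere. On their intersection the hypothesis says that
\begin{equation}\label{glue}
L_U^+(z)^{-1}(1\otimes A)\,L_W^+(z)=L^-_U(z)\,B\,L_W^-(z)^{-1}.
\end{equation}
By Liouville's theorem both sides are equal to a constant. At $z=0$ this constant is seen to be $1\otimes A$ plus a lowering map, and at $z=\infty$ it is seen to be $B$ plus a raising map. Comparing weights, we find that it equals $1\otimes A=B$.

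Now \eqref{glue} says that $1\otimes A$ intertwines $L^+_W$ with $L^+_U$, and $L^-_W$ with $L_U^-$. Since $A$ preserves weights, it is compatible with $D$ and $q^\Omega$. By \eqref{factors}, it therefore intertwines $J_{V,W}(z)$ with $J_{V,U}(z)$, and $J_{W,V}(z)$ with $J_{U,V}(z)$. But \eqref{qKZ} recovers $S$ from $J$:
$$
S(pz)=J(pz)\,D\,J(z)^{-1}D^{-1}q^\Omega .
$$
So $A$ intertwines $S_{V,W}(z)$ with $S_{V,U}(z)$, and $S_{W,V}(z)$ with $S_{U,V}(z)$. The terms of \eqref{S} indexed by $\alpha_i$ give
$$
f_i|_V\otimes(Ae_i-e_iA)=0,\qquad (Af_i-f_iA)\otimes e_i|_V=0\qquad(i\ge0).
$$
By \eqref{nonzero}, $A$ commutes with all $e_i$ and $f_i$.
\end{proof}

Let $f:\cF_V(W)\to\cF_V(U)$ be a morphism. By \eqref{mor}, the lemma applies to $A=f(\lambda)$ and $B=1\otimes f(\lambda-h^{(1)})$ at every generic point with $|p|<r^2$ where these are regular. At such points
$$
f(\lambda)\in\Hom_{\Uq}(W,U),\qquad f(\lambda-\mu)=f(\lambda)\quad\text{for every weight $\mu$ of $V$}.
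$$
These points are dense in a nonempty open subset of the connected domain $|p|<1$, so both conditions hold identically. Thus $f\in\Hom_{\Uq}(W,U)\otimes M_V$, and $\cF_V$ is full.
\end{proof}

\obs No limit in $k$ was taken. Hence Lemma \ref{key} also determines the morphisms from $\cF_V(W)$ to $\cF_V(U)$ at each fixed numerical level with $|p|<r^2$.

\section{Passage to Felder's R-Matrix}

Let $\fg=\mathfrak{sl}_n$, and let $V=\C^n$ be the vector representation, with basis $v_a$ of weights $\varepsilon_a$. Put $\tau=-(k+n)\gamma$, so that $p=e^{2\pi i\tau}$, and $x_{ab}=(\lambda+\rho)_a-(\lambda+\rho)_b$.

\begin{prop}\label{vector}
There are nonzero meromorphic functions $\chi(u)$ and $G(x)$, depending also on $k$, with the following property. Let $\varphi(x)=G(x)/G(x-1)$. Then $\chi(u)^{-1}R_V(u,\lambda)$ is obtained from $R^{ell}_{\tau,\gamma}(u,\gamma(\lambda+\rho))$ by multiplying, for each $a<b$, the coefficient of $E_{aa}\otimes E_{bb}$ by $\varphi(x_{ab})$ and that of $E_{bb}\otimes E_{aa}$ by $\varphi(x_{ab})^{-1}$.
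\end{prop}

For $|q|<1$ this can be read off from the formula for $R_V$ in \cite{Mo}, with
$G(x)^{-1}=q^{x}\prod_{j\ge0}(1-p^{j+1}q^{2x})(1-p^jq^{-2x-2})$. The appendix contains an independent proof for all $|q|\ne1$.

\begin{thm}\label{elliptic}
There is an exact, fully faithful tensor functor
$$
\cF:\repf(U_q(\widehat{\mathfrak{sl}}_n))\otimes_\C M_V=\cC(V)\longrightarrow\repf(R^{ell}_{\tau,\gamma}).
$$
In particular, $\cC(V)$ is equivalent to a full subcategory of $\repf(R^{ell}_{\tau,\gamma})$.
\end{thm}

\begin{proof}
We use the gauge transformation of \cite{EV}. Put
$$
\xi_b(\lambda)=\prod_{a<b}G(x_{ab}),\qquad \xi=\diag(\xi_1,\dots,\xi_n),\qquad \Xi(\lambda)=\xi^{(1)}(\lambda)\,\xi^{(2)}(\lambda-h^{(1)}).
$$
Passing from $R_V$ to $\tilde R=(\Xi^{21})^{-1}R_V\,\Xi$ does not change the coefficient of $E_{ba}\otimes E_{ab}$. It multiplies that of $E_{aa}\otimes E_{bb}$ by
$$
\frac{\xi_a(\lambda)\,\xi_b(\lambda-\varepsilon_a)}{\xi_b(\lambda)\,\xi_a(\lambda-\varepsilon_b)},
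$$
which is $\varphi(x_{ab})^{-1}$ for $a<b$ and $\varphi(x_{ba})$ for $a>b$. Hence $\tilde R(u,\lambda)=\chi(u)R^{ell}_{\tau,\gamma}(u,\gamma(\lambda+\rho))$.

Given a representation $(W,L)$ of $R_V$, put $\tilde L(u,\lambda)=\xi^{(1)}(\lambda-h^{(2)})^{-1}L(u,\lambda)\,\xi^{(1)}(\lambda)$. Since $L$ has weight zero and $\xi$ is diagonal,
$$
\tilde L^{13}(u_1,\lambda)\tilde L^{23}(u_2,\lambda-h^{(1)})=\Xi^{12}(\lambda-h^{(3)})^{-1}L^{13}(u_1,\lambda)L^{23}(u_2,\lambda-h^{(1)})\,\Xi^{12}(\lambda),
$$
and likewise with $1$ and $2$ interchanged. So $(W,\tilde L)$ is a representation of $\tilde R$. The operation $L\mapsto\tilde L$ is invertible and does not affect \eqref{mor}. It respects \eqref{odot}, because the two inner factors $\xi^{(1)}(\lambda-h^{(3)})^{\pm1}$ cancel.

Finally, $\chi$ cancels from \eqref{RLL}, and taking $\gamma(\lambda+\rho)$ as the new dynamical variable changes the step from $1$ to $\gamma$. We obtain an isomorphism of tensor categories $\repf(R_V)\to\repf(R^{ell}_{\tau,\gamma})$. Its composition with the functor of Theorem \ref{main} is $\cF$.
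\end{proof}

\appendix
\section{Appendix: The Exchange Matrix of the Vector Representation}

Here we prove Proposition \ref{vector}. We start from Jimbo's formula \cite{Ji} (see \cite[Section 2.1]{Mo} for our conventions): $S_{V,V}(z)=s(z)\bar S(z)$, where $s$ is a scalar function with $s(0)=q^{1-1/n}$, the operator $\bar S(z)$ fixes each $v_a\otimes v_a$, and on the plane with basis $v_a\otimes v_b,\ v_b\otimes v_a$ $(a<b)$
$$
\bar S(z)=\frac1{q-q^{-1}z}\begin{pmatrix}1-z&(q-q^{-1})z\\ q-q^{-1}&1-z\end{pmatrix}.
$$
This matrix satisfies
$$
\bar S(1)=P,\qquad \bar S(z)^{-1}=P\bar S(z^{-1})P,\qquad \det\big(q\bar S(z)\big)=\frac{1-q^2z}{1-q^{-2}z},
$$
and its residue at $z=q^2$ has rank one.

The scalar $s$ contributes the factor $t(z)=\prod_{j\ge1}s(0)/s(p^jz)$ to $J_{V,V}$, and the factor $\chi=s(z)t(z^{-1})/t(z)$ to $R_V$. After removing these factors, both operators fix $v_a\otimes v_a$. On the above plane they become $2\times2$ matrices $J(z)$, $R(z)$ with
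\begin{equation}\label{block}
J(pz)=q\bar S(pz)\,D\,J(z)D^{-1},\qquad R(z)=J(z)^{-1}\bar S(z)\,PJ(z^{-1})P .
\end{equation}
Here we have rescaled $D$ to $\diag(1,w)$, where $w=q^{2x}$ and $x=x_{ab}$, and $J(0)$ is lower unitriangular. Thus $J$ and $R$ depend only on $z,w,p$, and the proof of Lemma \ref{J} applies to $J$.

\medskip
\noindent{\em Dependence on $z$.} Since $PDP=wD^{-1}$, the first equation in \eqref{block} gives
$$
J(pz)^{-1}\bar S(pz)=q^{-1}DJ(z)^{-1}D^{-1},\qquad
PJ(p^{-1}z^{-1})P=q^{-1}D\,\bar S(z)\,PJ(z^{-1})P\,D^{-1}.
$$
Multiplying, we get $R(pz)=q^{-2}DR(z)D^{-1}$. Also $R(1)=P$. Take $p$ small and $w$ generic. Then $J(z)$ and $J(z^{-1})$ are holomorphic and invertible on the annulus $|p|^{1/2}\le|z|\le|p|^{-1/2}$. So, modulo $p^{\mathbb Z}$, the only pole of $R$ is a simple one at $z=q^2$, with residue of rank one. Felder's block
$$
E(z)=\begin{pmatrix}\alpha(u,\gamma x)&\beta(u,-\gamma x)\\ \beta(u,\gamma x)&\alpha(u,-\gamma x)\end{pmatrix}
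$$
has all these properties too, and each of its entries has exactly one zero and one pole modulo $p^{\mathbb Z}$. Hence $R_{ij}/E_{ij}$ is an elliptic function with at most one simple pole, and is therefore constant. The two off-diagonal constants equal $1$, by evaluation at $z=1$. The two diagonal ones have product $1$, by the rank condition. Call them $\varphi(x)$ and $\varphi(x)^{-1}$. By meromorphic continuation this description of $R$ holds on all of $\fU$.

\medskip
\noindent{\em Construction of $G$.} Write
$$
R_{11}(z)=\psi(w)\frac{\vartheta(u)}{\vartheta(u-\gamma)},\qquad\text{so that}\qquad \varphi(x)=\psi(q^{2x})\frac{\vartheta(\gamma x)}{\vartheta(\gamma x+\gamma)}.
$$
We claim that $\psi$ is holomorphic in $(w,p)$ for $|w|<1$, and that $\psi(0)=1$. The second column $y=(y_1,y_2)^T$ of $J$ satisfies
$$
y(z)=\diag(w,1)\big(q\bar S(pz)\big)^{-1}y(pz),\qquad y(0)=(0,1)^T.
$$
The denominators in this recursion are $1-p^mw$ and $1-p^m$ with $m\ge1$. So the proof of Lemma \ref{J} shows that $y$ is holomorphic for $|w|<1$ and $z\notin q^{-2}p^{\mathbb Z}$. By \eqref{block} and Cramer's rule,
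$$
R_{11}(z)=\frac{\big(y_2(z),\,-y_1(z)\big)}{\det J(z)}\;\bar S(z)\begin{pmatrix}y_2(z^{-1})\\ y_1(z^{-1})\end{pmatrix},\qquad
\det J(z)=\prod_{j\ge1}\frac{1-p^jq^{-2}z}{1-p^jq^2z}.
$$
Taking $z$ generic shows that $\psi$ is holomorphic for $|w|<1$. At $w=0$ the equation for $y$ gives $y_1=0$ and $y_2(z)=\prod_{j\ge1}(1-p^jz)/(1-p^jq^2z)$. Therefore
$$
R_{11}(z)\big|_{w=0}=q^{-1}\frac{1-z}{1-q^{-2}z}\prod_{j\ge1}\frac{(1-p^jz)(1-p^jz^{-1})}{(1-p^jq^{-2}z)(1-p^jq^2z^{-1})}=\frac{\vartheta(u)}{\vartheta(u-\gamma)},
$$
which proves the claim.

Put $H(w)=\prod_{j\ge1}\psi(q^{2j}w)^{-1}$ if $|q|<1$, and $H(w)=\prod_{j\ge0}\psi(q^{-2j}w)$ if $|q|>1$. By the claim, the product converges to a nonzero meromorphic function, and $H(w)/H(q^{-2}w)=\psi(w)$. So $G(x)=H(q^{2x})/\vartheta(\gamma x+\gamma)$ satisfies $G(x)/G(x-1)=\varphi(x)$.\hfill$\square$

\end{document}
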